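\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{claim}{Claim}[section]
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\FF}{\mathbb F}
\newcommand{\sm}{\setminus}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{On the optimal divisions of fork-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The fork is the five-vertex tree with a vertex of degree three. For a hereditary class $\cA$, a graph is $\cA$-weight divisible if, under any positive integral weights, each of its nonnull induced subgraphs has a vertex set that induces a member of $\cA$ and meets all cliques of maximum weight. Liu, Sun, Wang, Wu and Zeng, building on a theorem of Xu and Zhuang, showed that fork-free graphs have this property when $\cA$ is the class of perfect graphs. In this paper, we determine all classes $\cA$ that work: fork-free graphs are $\cA$-weight divisible if and only if $\cA$ contains every disjoint union of complete multipartite graphs. We also prove that disjoint unions of cliques suffice for claw-free graphs with no induced $5$-wheel.
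\end{abstract}

\section{Introduction}

Graphs are finite and simple. For a vertex set $X$ of a graph $G$, let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$, and let $N[X]=X\cup N(X)$ and $M(X)=V(G)\sm N[X]$. A subscript denotes intersection, so that $N_Y(X)=N(X)\cap Y$. We write $u\sim v$ for adjacency, and often identify a set with the subgraph it induces. A vertex outside $X$ is \emph{complete} to $X$, \emph{anticomplete} to $X$, or \emph{mixed} on $X$ according as it is adjacent to all, none, or only some vertices of $X$. A \emph{module} is a set on which no vertex is mixed, and a module $X$ with $1<|X|<|V(G)|$ is a \emph{homogeneous set}. A set is \emph{anticonnected} if it is connected in the complement of $G$, and \emph{anticomponents} are defined accordingly. A \emph{triad} is a stable set of size three. The chromatic, clique and stability numbers are $\chi$, $\omega$ and $\alpha$.

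A \emph{claw} $(c;T)$ consists of a triad $T$ of \emph{leaves} and a \emph{center} $c$ complete to $T$. Subdividing one edge of a claw gives the \emph{fork}. The \emph{$5$-wheel} $W_5$ consists of an induced $5$-cycle and a center complete to it. A graph is \emph{$H$-free} if no induced subgraph of it is isomorphic to $H$.

Let $\cA$ be a hereditary class, and let $\omega_h$ denote the largest weight of a clique under a weight function $h$. We call $G$ \emph{$\cA$-weight divisible} if, for every positive integral $h$ and every nonnull induced subgraph $H$, there is a partition $(A,B)$ of $V(H)$ with $H[A]\in\cA$ and $\omega_h(B)<\omega_h(H)$. If this is required only for $h\equiv1$, we call $G$ \emph{$\cA$-divisible}. When $\cA$ is the class of perfect graphs, these are the notions of perfect weight divisibility and perfect divisibility \cite{CS2019,H2018}. Both imply $\chi(G)\le\binom{\omega(G)+1}{2}$.

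Liu, Schroeder, Wang and Yu \cite{LSWY} proved that fork-free graphs satisfy $\chi\le7\omega^2$. Sivaraman conjectured that they are perfectly divisible (see \cite{KKS2022}), and several subclasses were settled in \cite{KKS2022,Wu2024}. Xu and Zhuang \cite{XZ} proved that every minimal nonperfectly weight divisible fork-free graph is claw-free. Liu, Sun, Wang, Wu and Zeng \cite{LSWWZ} combined this with the structure theorem for claw-free graphs \cite{CS2008} and the Strong Perfect Graph Theorem, and proved that all fork-free graphs are perfectly weight divisible. Independently, Wang and Xia \cite{WX} obtained $\chi\le\omega(\omega+1)$ by a direct decomposition.

These results leave open which perfect graphs are really needed in the divisions. Let $\cM$ be the class of graphs all of whose components are complete multipartite. It is a proper subclass of the $P_4$-free graphs. Our main result is the following.

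\begin{theorem}\label{main}
Every fork-free graph is $\cM$-weight divisible.
\end{theorem}

No member of $\cM$ can be spared, even without weights and even if arbitrary graphs outside $\cM$ are allowed.

\begin{theorem}\label{optimal}
For a hereditary class $\cA$, the following are equivalent:
{\rm(i)} every fork-free graph is $\cA$-weight divisible;
{\rm(ii)} every fork-free graph is $\cA$-divisible;
{\rm(iii)} $\cM\subseteq\cA$.
\end{theorem}

On the way we prove a stronger conclusion for a class that contains all quasi-line graphs, that is, all graphs in which every neighborhood is a union of two cliques.

\begin{theorem}\label{wheelfree}
Let $\mathcal K$ be the class of disjoint unions of complete graphs. Every {\rm(}claw, $W_5${\rm)}-free graph is $\mathcal K$-weight divisible.
\end{theorem}

We do not know whether Theorem~\ref{wheelfree} extends to all claw-free graphs. Iterating the divisions gives the following refinement of the bound $\chi\le\binom{\omega+1}{2}$ of \cite{LSWWZ}.

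\begin{corollary}
The vertex set of a fork-free graph $G$ has a partition $V_1,\dots,V_{\omega(G)}$ with $G[V_i]\in\cM$ and $\omega(V_i)\le i$ for all $i$. If $G$ is {\rm(}claw, $W_5${\rm)}-free, we may require $G[V_i]\in\mathcal K$.
\end{corollary}

Our proofs use none of the theorems quoted above, so they also give a new proof of Sivaraman's conjecture. The main tool is to move the weights to an extreme point of the polytope defined by the clique inequalities and then count dimensions.

In Section~\ref{sec2} we set up this tool and show, in analogy with \cite{XZ}, that a minimal counterexample to Theorem~\ref{main} is claw-free. Theorems~\ref{wheelfree}, \ref{main} and \ref{optimal} are proved in Sections~\ref{sec3}, \ref{sec4} and \ref{sec5}, respectively.

\section{Tight cliques and minimal counterexamples}\label{sec2}

A \emph{weighting} of $G$ is a function $w:V(G)\to\mathbb R_{>0}$ with $w(K)\le1$ for every clique $K$, where $w(K)=\sum_{v\in K}w(v)$. Unless stated otherwise, induced subgraphs carry the restricted weighting. A clique is \emph{tight} if it has weight $1$; tight cliques are maximal. A \emph{transversal} is a set meeting all tight cliques, and an \emph{$\cM$-set} is a set inducing a member of $\cM$. By scaling the weights, Theorem~\ref{main} follows from the statement that
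\begin{equation}\label{goal}
\text{every weighted fork-free graph has a transversal that is an $\cM$-set.}
\end{equation}
The \emph{kernel} of $(G,w)$ is the space of all $z\in\mathbb R^{V(G)}$ with $z(K)=0$ for every tight clique $K$. Its dimension is denoted by $k(G)$. We call $(G,w)$ \emph{rigid} if $k(G)=0$.

\begin{lemma}\label{rigid}
Every weighted graph $(G,w)$ has an induced subgraph $G'$, possibly null, with a weighting $w'$ such that $(G',w')$ is rigid and each of its transversals is a transversal of $(G,w)$.
\end{lemma}
\begin{proof}
If $k(G)>0$, take a kernel vector $z$ with a negative entry. Increase $t$ from $0$ until $w+tz$ has a zero entry or a new tight clique, and delete the vertices of weight zero. Every old tight clique contains a tight clique of the resulting weighted graph. Either a vertex is lost or a tight clique is gained, so repeating this step ends with a rigid graph.
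\end{proof}

The next two lemmas use standard uncrossing. If $A,B$ are disjoint cliques and $R,R'\subseteq A\cup B$ are cliques, then so are
\[
R\vee R'=((R\cup R')\cap A)\cup(R\cap R'\cap B),\qquad
R\wedge R'=(R\cap R'\cap A)\cup((R\cup R')\cap B).
\]
Their weights add up to $w(R)+w(R')$. Hence the maximum weight cliques of $G[A\cup B]$ are closed under both operations.

\begin{lemma}\label{chain}
Let $A,B$ be disjoint cliques of a weighted graph $G$. There are maximum weight cliques $R_0,\dots,R_r$ of $G[A\cup B]$ whose incidence vectors span those of all its maximum weight cliques, such that $R_j\cap A$ strictly increases and $R_j\cap B$ strictly decreases with $j$.
\end{lemma}
\begin{proof}
The sets $R^*=(R\cap A)\cup(B\sm R)$, with $R$ of maximum weight, are closed under union and intersection. Take a maximal chain $R_0^*\subset\dots\subset R_r^*$ among them. All $R_j$ have the same weight, so both monotonicities are strict. For any $R$, the set $(R^*\cup R_{j-1}^*)\cap R_j^*$ is $R_{j-1}^*$ or $R_j^*$. So $R^*$ is the union of $R_0^*$ and some of the sets $R_j^*\sm R_{j-1}^*$. Thus $\one_R$ is the sum of $\one_{R_0}$ and some of the vectors $\one_{R_j}-\one_{R_{j-1}}$.
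\end{proof}

A clique $K$ is \emph{simplicial} if $N(v)\sm K$ is a clique for each $v\in K$. We call $K$ \emph{slack} if it is nonempty, simplicial and not tight.

\begin{lemma}\label{simplicial}
Let $K$ be a slack clique. Let $T_1,\dots,T_m$ be the maximal nonempty intersections of $K$ with tight cliques, and for each $j$ choose $B_j$ disjoint from $K$ such that $T_j\cup B_j$ is a tight clique. Then every tight clique $R$ meeting $T_j$ satisfies $R\cap K\subseteq T_j$ and $\emptyset\ne B_j\subseteq R$. In particular, the $T_j$ are pairwise disjoint.
\end{lemma}
\begin{proof}
Since $K$ is not tight, $B_j\ne\emptyset$. Let $v\in R\cap T_j$. Uncrossing in the cliques $K$ and $N(v)\sm K$ shows that $(R\cap K)\cup T_j\cup(R\cap B_j)$ is tight. The maximality of $T_j$ gives $R\cap K\subseteq T_j$, and then $R\cap B_j=B_j$.
\end{proof}

In a fork-free graph we have the following, where (F2) and (F3) are immediate from (F1).
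\begin{itemize}
\item[(F1)] If $(c;T)$ is a claw, no vertex of $M(c)$ has exactly one neighbor in $T$.
\item[(F2)] If $s$ is mixed on a connected set $Y$, then $N(s)\cap M(Y)$ is a clique.
\item[(F3)] If $s\sim x$, and $s$ is complete and $x$ is anticomplete to an anticonnected set $P$, then no vertex of $M(\{s,x\})$ is mixed on $P$.
\end{itemize}

Call a nonempty connected set $X$ \emph{extremal} if $M(X)$ is not a clique and $X$ is maximal with these properties. Then $M(X)\sm N(s)$ is a clique for each $s\in N(X)$. So, given nonadjacent $y,z\in M(X)$, we can partition $N(X)$ into the sets $S_y,S_z,S_{yz}$ of vertices adjacent to $y$ but not $z$, to $z$ but not $y$, and to both.

\begin{lemma}\label{extremal}
Let $X$ be an extremal set of a fork-free graph, with $y,z$ as above. Then $S_{yz}$ is complete to $X$, and $N_X(s)=N_X(s')$ for all adjacent $s\in S_y$ and $s'\in S_z$. Moreover, $X\cup M(X)$ meets every maximal clique.
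\end{lemma}
\begin{proof}
The first assertion follows from (F2). If $x\in N_X(s)\sm N(s')$, then $z$ and the claw $(s;x,y,s')$ violate (F1). The second assertion follows by symmetry. Now let $K\subseteq N(X)$ be a clique. If $K$ misses $S_z$ or $S_y$, it is complete to $y$ or $z$. Otherwise all vertices of $K\sm S_{yz}$ have the same nonempty neighborhood in $X$. In either case $K$ is not maximal.
\end{proof}

For the rest of this section, let $(G,w)$ be a \emph{minimal counterexample}: a counterexample to (\ref{goal}) with as few vertices as possible, which by Lemma~\ref{rigid} we take to be rigid.

\begin{lemma}\label{homog}
$G$ has no homogeneous set. In particular, $G$ is connected and anticonnected.
\end{lemma}
\begin{proof}
Suppose that $P$ is a homogeneous set. If $P$ is a clique, then $\one_u-\one_v$ lies in the kernel for $u,v\in P$, contrary to rigidity. So $P$ is not a clique, and by (F2) each component of $M(P)$ is a module. Let $\mathcal Y$ consist of $P$ and these components. A tight clique is not contained in $N(P)$, so it meets some $Y\in\mathcal Y$. Since $Y$ is a module, the intersection is a maximum weight clique of $G[Y]$. By minimality and scaling, each $Y\in\mathcal Y$ contains an $\cM$-set meeting all maximum weight cliques of $G[Y]$. The union of these sets is an $\cM$-set and a transversal, a contradiction. The last assertion follows since $|V(G)|\ge3$.
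\end{proof}

\begin{lemma}\label{pair}
Let $P\ne V(G)$ be anticonnected. If $P\cap N(s)$ and $P\sm N(s)$ are cliques for every vertex $s$ mixed on $P$, then $|P|\le2$.
\end{lemma}
\begin{proof}
Assume $|P|\ge2$. Some vertex is mixed on $P$, so $P$ has a partition into two cliques $A,B$, which is unique since $P$ is anticonnected. Thus each vertex outside $P$ has neighborhood $\emptyset$, $A$, $B$ or $P$ in $P$. So each tight clique meets $P$ in $\emptyset$, $A$, $B$, or a maximum weight clique of $G[P]$. By rigidity, the incidence vectors of $A$, $B$ and the cliques $R_j$ of Lemma~\ref{chain} span $\mathbb R^P$.

Each vertex of $P$ has a nonneighbor in $P$. Hence every $R_j\notin\{A,B\}$ meets both $A$ and $B$ in nonempty proper subsets, and there are at most $\min(|A|,|B|)-1$ such $R_j$. Therefore $|A|+|B|\le\min(|A|,|B|)+1$, which gives $|A|=|B|=1$.
\end{proof}

\begin{lemma}\label{multipartite}
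Every vertex lies in an extremal set. If $X$ is extremal, then $M(X)$ is complete multipartite and $X$ is not a clique.
\end{lemma}
\begin{proof}
Since $\{v\}\cup M(v)$ is a transversal, $M(v)$ is never a clique. This gives the first assertion.

Let $X$ be extremal and $W=M(X)$. Suppose that some anticomponent of $W$ is not stable. Then we can choose a minimal module $P$ of $G[W]$ that is anticonnected and not stable, and $|P|\ge3$. Any vertex $s$ mixed on $P$ lies in $N(X)$, so $P\sm N(s)$ is a clique. By (F3), each anticomponent of $P\cap N(s)$ is a module of $G[W]$, and hence is stable by the choice of $P$.

By Lemma~\ref{pair} we can choose $s$ so that one such anticomponent $R$ has at least two vertices. As $P$ is anticonnected, some $p\in P\sm N(s)$ is anticomplete to $R$. By Lemma~\ref{homog}, some $s'\in N(X)$ is mixed on $R$. It has exactly one nonneighbor $r$ in the stable set $R\cup\{p\}$, and $r\in R$. So $(R\sm\{r\})\cup\{p\}$ lies in an anticomponent $R'$ of $P\cap N(s')$. The stable modules $R$ and $R'$ intersect, so $R\cup R'$ is a stable module of $G[W]$. Hence some $p'\in P\sm(R\cup R')$ is anticomplete to it. Since $p'\not\sim p$, we have $p'\sim s$, and then $p'\in R$, a contradiction.

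So $W$ is complete multipartite. By Lemma~\ref{extremal}, $X\cup W$ is a transversal, so $X$ is not a clique.
\end{proof}

\begin{lemma}\label{clawfree}
$G$ is claw-free and $\alpha(G)\ge4$.
\end{lemma}
\begin{proof}
Let $X$ be any extremal set and $W=M(X)$, and fix nonadjacent $y,z\in W$. As $X$ is not a clique, $\alpha(G)\ge4$. By Lemma~\ref{multipartite}, it suffices to show that no claw has its center in $X$. First,
\begin{equation}\label{dom}
\text{for each vertex $v$, the vertices of $M(v)$ complete to $N(v)$ form a clique.}
\end{equation}
Otherwise they have an anticomponent $P$ with $|P|\ge2$. Some vertex is mixed on $P$. It lies in $M(v)$ and has a nonneighbor in $N(v)$, contrary to (F3). Next,
\begin{equation}\label{nbclique}
\text{$N_X(s)$ is a clique for each $s\in S_y\cup S_z$, and $S_{yz}$ is complete to $W$.}
\end{equation}
If $W$ is connected, this follows from (F2). So assume that $W$ is not connected, and hence stable. Some vertex is mixed on $X$, and its neighbors and nonneighbors in $W$ form two cliques. Thus $W=\{y,z\}$. Suppose, by symmetry, that $s\in S_y$ and that $N_X(s)$ has an anticomponent $P$ with $|P|\ge2$. No vertex of $(X\sm P)\cup S_z$ is mixed on $P$: those adjacent to $s$ are complete to $P$, and (F3), with the edge $sy$, applies to the others. By (\ref{dom}), $N(z)\ne S_{yz}$, so $S_z\ne\emptyset$. Take a shortest path from $z$ to $P$ with interior in $S_z\cup X$. Its last interior vertex $s'$ is complete to $P$, so by (F2) the path has length two. Thus $s'\in S_z$, and the same argument with the edge $s'z$ shows that no vertex of $S_y$ is mixed on $P$. So $P$ is a homogeneous set, a contradiction. This proves (\ref{nbclique}).

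By (\ref{nbclique}), each $s\in S_y\cup S_z$ has a nonneighbor $x\in X$. For $t\in S_{yz}$, the claw $(t;x,y,z)$ and (F1) give $s\sim t$. So $S_{yz}$ is complete to all other vertices, and hence $S_{yz}=\emptyset$.

Now let $(c;T)$ be a claw with $c\in X$. As $y$ and $z$ have no common neighbor in $T$, by (F1) we may assume that $z$ has no neighbor in $T$. Then $T\subseteq X\cup S_y$. Let $Y$ be the component of $M(T\cup\{c\})$ containing $z$. If some $d\in N(Y)$ had two nonneighbors $a,a'\in T$, then $d\sim c$, by (F1) and the definition of $Y$. The claw $(c;d,a,a')$ and a neighbor of $d$ in $Y$ would then violate (F1). So every vertex of $N(Y)$ has at least two neighbors in $T$. By (F2), $Y$ is a module, and so $Y=\{z\}$.

Every vertex of $T$ has a neighbor in $N(z)$, for otherwise the other two would contradict (\ref{dom}). Suppose that $a\in T\cap X$. Take $d\in N(z)$ adjacent to $a$, and another neighbor $a'\in T$ of $d$. Then $d\in S_z$, and $a'\in S_y$ by (\ref{nbclique}). Lemma~\ref{extremal} gives $a\in N_X(d)=N_X(a')$, a contradiction. Thus no claw with center in $X$ has a leaf in $X$, and $T\subseteq S_y$.

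Finally, take $d\in N(z)$ with distinct neighbors $a,a'\in T$. If $x\in X$ is adjacent to exactly one of $a,a'$, then $x\sim d$ by (F3). So $d\in S_z$ and $N_X(a)=N_X(d)=N_X(a')$, which is absurd. Hence $N_X(a)=N_X(a')$. By (\ref{nbclique}) this is a nonempty proper subset of $X$, so some $c'\in N_X(a)$ has a neighbor $x\in X\sm N(a)$. The claw $(c';x,a,a')$ has its center and a leaf in $X$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{wheelfree}}\label{sec3}

Call a maximal clique $Q$ \emph{triangular} if there is a triad $\{t_1,t_2,t_3\}$ in which every vertex of $Q$ has exactly two neighbors. The sets $Q_i=Q\sm N(t_i)$ are then nonempty and partition $Q$. All other maximal cliques can be met greedily.

\begin{lemma}\label{greedy}
Every claw-free graph $G$ has a set $F$ with $G[F]\in\mathcal K$ that meets all nontriangular maximal cliques.
\end{lemma}
\begin{proof}
Choose $F$ maximal such that $G[F]\in\mathcal K$ and $N(F)$ contains no nontriangular maximal clique of $G$. The empty set qualifies. It suffices to show that $H=M(F)$ is empty. Suppose not, choose $u\in H$ with $N_H[u]$ minimal, and let $U$ be the clique of all $u'\in H$ with $N_H[u']=N_H[u]$. By the choice of $F$, some nontriangular maximal clique $Q$ lies in $N(F\cup U)$ and has a vertex $q_1\in H$. Note that $Q\cap H$ is complete to $u$.

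Since $q_1\notin U$, it has a neighbor $z\in H\sm N[u]$. Neither $u$ nor $z$ is in $Q$, so there are $q_2,q_3\in Q$ with $q_2\not\sim u$ and $q_3\not\sim z$. As $q_2\notin H$, it has a neighbor $v\in F$, and $\{u,v,z\}$ is a triad. There is no claw with center $q_1$, so each vertex of $Q$ is adjacent to $u$ or $z$. In particular $q_2\sim z$, and so each vertex of $Q$ is adjacent to $v$ or $z$. Then $q_3$ is adjacent to $u$ and $v$, and so each vertex of $Q$ is adjacent to $u$ or $v$. Hence each vertex of $Q$ has exactly two neighbors in $\{u,v,z\}$, a contradiction.
\end{proof}

It remains to show that a rigid (claw, $W_5$)-free graph has no tight triangular clique. For line graphs, this is essentially the half-integrality theorem of Cornu\'ejols and Pulleyblank \cite{CP1980} for fractional matchings with triangle constraints. In the next three lemmas, $G$ is any weighted (claw, $W_5$)-free graph.

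\begin{lemma}\label{triangle}
Let $Q$ be a tight triangular clique with triad $\{t_1,t_2,t_3\}$. Let $X_i$ be the set of vertices outside $Q$ complete to $Q\sm Q_i$, and let $S_i$ be the set of vertices of $X_i$ with a neighbor in $M(Q)$. Put $K_i=X_i\cup(Q\sm Q_i)$ and $J=N[Q]\sm(S_1\cup S_2\cup S_3)$. Then
\begin{itemize}
\item[\rm(i)] the nonempty sets $S_i$ are pairwise disjoint slack cliques of $G-J$;
\item[\rm(ii)] the kernel of $G[J]$ has two vectors with linearly independent restrictions to $Q$;
\item[\rm(iii)] $k(G)\ge k(G[J])+k(G-J)-m$, where $m$ is the number of $i$ such that $S_i\ne\emptyset$ and $K_i$ is a tight clique.
\end{itemize}
\end{lemma}
\begin{proof}
Below, $q_i$ denotes a vertex of $Q_i$. The $X_i$ are disjoint since $Q$ is maximal, and $t_i\in X_i$. We first show that they cover $N(Q)$. Let $x\in N(Q)\sm\{t_1,t_2,t_3\}$. By claw-freeness, $x$ has one or two neighbors in the triad. Also, if $x\not\sim t_j$ and $x$ has a neighbor in $Q\sm Q_j$, then $x$ is complete to $Q_j$. So if $t_1$ is the only neighbor of $x$ in the triad, then $x$ is anticomplete to $Q_1$ and complete to $Q_2\cup Q_3$. If $x$ is adjacent to $t_1$ and $t_2$, then it has a neighbor $q_3$. It cannot have nonneighbors $q_1$ and $q_2$, as $xt_1q_2q_1t_2$ and $q_3$ would form a $W_5$. So it is complete to $Q_1$ or $Q_2$, and hence also to $Q_3$. Thus $N(Q)=X_1\cup X_2\cup X_3$.

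Claw-freeness gives two further facts. Two vertices of $X_i$ with a common nonneighbor in $Q_i$ are adjacent. If $x,x'\in N(Q)$ are adjacent and $N_Q(x)\not\subseteq N_Q(x')$, then every neighbor of $x$ in $M(Q)$ is adjacent to $x'$. In particular, adjacent vertices from different sets $X_i$ have the same neighbors in $M(Q)$.

Let $x\in S_1$ have a neighbor $y\in M(Q)$. Suppose that $x$ has a neighbor $q_1$. Then $x\sim t_1$ and, without loss of generality, $x\sim t_2$. So $y$ is adjacent to $t_1$ and $t_2$, and $yt_1q_2q_1t_2$ and $x$ form a $W_5$. Hence $S_1$ is anticomplete to $Q_1$, and each of its vertices is adjacent to all other vertices of $X_1$. Two nonadjacent vertices of $X_1\sm S_1$ would form a claw with $x$ and $y$. So $K_1$ is a clique, and $N_J(x)=K_1\cap J$. The same holds for the other indices.

Suppose that $x$ has nonadjacent neighbors $a,b\notin J\cup S_1$. Each of $q_2,q_3$ is adjacent to $a$ or $b$, so we may assume that $a\in S_2$ and $b\in S_3$. Then $yaq_3q_2b$ and $x$ form a $W_5$. So $S_1$ is simplicial in $G-J$, and it is not tight as $S_1\subsetneq K_1$. This proves (i).

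Every clique in $Q_i\cup X_i$ is complete to $Q\sm Q_i$, so has weight at most $w(Q_i)$. Hence
\begin{equation}\label{split}
w(R\cap(Q_i\cup X_i))=w(Q_i)\quad\text{for every tight clique $R\subseteq N[Q]$ and every $i$.}
\end{equation}
If $\sum_i\varepsilon_iw(Q_i)=0$, the vector equal to $\varepsilon_iw$ on $J\cap(Q_i\cup X_i)$ therefore lies in the kernel of $G[J]$. This proves (ii).

Let $R$ be a tight clique meeting both $J$ and its complement. Then $R\subseteq N[Q]$. If $R$ meets $S_i$, it misses $Q_i$. Since $X_i$ is then a clique, (\ref{split}) gives $X_i\subseteq R$, and so $t_i\in R$. Thus $R$ meets exactly one $S_i$, and $R=K_i$. So the kernel of $G$ is cut out of the direct sum of the kernels of $G[J]$ and $G-J$ by at most $m$ equations. This proves (iii).
\end{proof}

\begin{lemma}\label{one}
If $G$ has a slack clique $K$, then $k(G)\ge1$.
\end{lemma}
\begin{proof}
We use induction on $|V(G)|$. We may assume that every vertex lies in a tight clique. Let $T=T_1$ and $B=B_1$ be as in Lemma~\ref{simplicial}, and put $Q=T\cup B$ and $X=N(T)\sm(K\cup B)$. As $K$ is simplicial, $X$ is complete to $B$. So each vertex of $X$ has a nonneighbor in $T$. Every tight clique meeting $T$ lies in $T\cup B\cup X$.

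Suppose first that $X$ is a clique. Apply Lemma~\ref{chain} to $T$ and $B\cup X$. At most $|T|$ of the cliques $R_j$ meet $T$, and the others are tight cliques of $G-T$. Hence $k(G)\ge k(G-T)$, and it suffices to find a slack clique of $G-T$. If $K\ne T$, take $K\sm T$. If $K=T$, take $B$. Indeed, if $b\in B$ had two nonadjacent neighbors outside $Q$, at most one of them would lie in $X$. They would then have a common nonneighbor in $T$, giving a claw with center $b$.

Now suppose that $t_1,t_2\in X$ are nonadjacent. Each vertex of $T$ is adjacent to at most one of them, as $K$ is simplicial, and to at least one, as no claw has its center in $B$. Form $G^+$ by adding a vertex $t_3$ with neighborhood $K$ and positive weight less than $1-w(K)$. The neighborhood of each vertex of $K\cup\{t_3\}$ is a union of two cliques, so $G^+$ is (claw, $W_5$)-free. No tight clique contains $t_3$, so $k(G^+)=k(G)+1$.

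In $G^+$, the clique $Q$ is triangular with $Q_3=B$. Apply Lemma~\ref{triangle}. Here $K_3=K\cup\{t_3\}$ is not tight, so $m\le2$. Also $t_3\in J$, so (ii) and the vector $\one_{t_3}$ give $k(G^+[J])\ge3$. If $m>0$, then $k(G^+-J)\ge1$ by (i) and induction. In all cases $k(G^+)\ge2$, as required.
\end{proof}

\begin{lemma}\label{three}
If $G$ has three pairwise disjoint slack cliques $S_1,S_2,S_3$, then $k(G)\ge2$.
\end{lemma}
\begin{proof}
Otherwise, by Lemma~\ref{one}, the kernel is spanned by a vector $z\ne0$. The vectors $w+tz$ that are nonnegative and give each clique weight at most $1$ form a segment with $w$ in its interior. Let $w^0,w^1$ be its ends. Each $w^j$ is a rigid weighting of its support. Indeed, a kernel vector for $w^j$, extended by zeros, is a multiple of $z$, and it vanishes on a deleted vertex or a new tight clique on which $z$ does not.

By Lemma~\ref{one}, $w^j(S_i)\in\{0,1\}$. Since $0<w(S_i)<1$, we get $\{w^0(S_i),w^1(S_i)\}=\{0,1\}$. Replace $w$ by $(w^0+w^1)/2$, which has the same tight cliques, and $z$ by $w^1-w^0$. Then $w(S_i)=1/2$ and $z(S_i)=\pm1$.

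Choose $r\in\{2,3\}$ with $z(S_2)=(-1)^rz(S_1)$. Add a path $p_1\cdots p_r$ of vertices of weight $1/2$, joining $p_1$ to all of $S_1$ and $p_r$ to all of $S_2$. All new or altered neighborhoods are unions of two cliques. So we obtain a weighted (claw, $W_5$)-free graph, in which $S_3$ is still slack. A kernel vector $z'$ of this graph restricts to some $cz$ on $G$. The new tight cliques give $z'(p_i)=(-1)^icz(S_1)$ and $0=z'(p_r)+cz(S_2)=2cz(S_2)$. So $z'=0$, contrary to Lemma~\ref{one}.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{wheelfree}}: By Lemma~\ref{rigid}, it suffices to find a transversal inducing a member of $\mathcal K$ when $G$ is rigid. Suppose that $G$ has a tight triangular clique, and apply Lemma~\ref{triangle}. By Lemmas~\ref{one} and \ref{three}, $k(G-J)\ge m-1$. So $k(G)\ge2+(m-1)-m=1$, a contradiction. Hence the set given by Lemma~\ref{greedy} is a transversal.\qed

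\section{Proof of Theorem~\ref{main}}\label{sec4}

Let $(G,w)$ again be a minimal counterexample. By Lemmas~\ref{homog} and \ref{clawfree}, $G$ is connected and claw-free, and $\alpha(G)\ge4$. By the proof of Theorem~\ref{wheelfree}, $G$ contains an induced $W_5$. We locate a $W_5$ in a small piece of $G$, and then replace that piece by at most four vertices. Pieces of this kind appear in the decompositions of \cite{CS2008,FOS}, and transversals of such pieces are also combined in \cite{LSWWZ}. We prove what we need directly.

A set $J$ containing an induced $W_5$ is a \emph{strip} if $N(J)$ is one nonempty clique $A'$, or is partitioned into two nonempty cliques $A'$ and $B'$, such that the following hold.
\begin{itemize}
\item[(S1)] All vertices of $A'$ have the same neighborhood $A$ in $J$, the set $A$ is a clique, and $\alpha(J\sm A)\le2$. If $B'$ is present, the same holds for $B'$ and its neighborhood $B$. We call $A$ and $B$ the \emph{ends}.
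\item[(S2)] If there are two ends, then $A\cup B$ is not a clique and $J\sm(A\cup B)$ is an $\cM$-set.
\end{itemize}
When there is one end, we put $B=B'=\emptyset$.

\begin{lemma}\label{strip}
$G$ has a strip.
\end{lemma}
\begin{proof}
Take an induced $W_5$ with cycle $C=c_1\cdots c_5$ and center $o$, with subscripts modulo $5$. The \emph{arc} of $x\in N[C]$ is $N[x]\cap V(C)$. By claw-freeness, it consists of two or more consecutive vertices. Call $x$ a \emph{hat} if its arc has size two. Let $H_i$ be the set of hats with arc $\{c_i,c_{i+1}\}$, and let $I$ be the set of vertices of $N[C]$ that are not hats. Let $A_i$ be the set of vertices whose arc contains $c_i$ and $c_{i+1}$ but not both of $c_{i-1}$ and $c_{i+2}$. Claw-freeness gives the following.
\begin{itemize}
\item[(a)] $I$ is anticomplete to $M(C)$. No hat is adjacent to $o$, and hence $H_i\cup H_{i+1}$ is a clique.
\item[(b)] Each $h\in H_i$ is complete to $A_i\sm\{h\}$. If $h$ has a neighbor $y\in M(C)$, then every neighbor of $h$ in $N[C]\sm N(y)$ lies in $A_i$. In particular, adjacent hats with different arcs have the same neighbors in $M(C)$.
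\end{itemize}
Next,
\begin{equation}\label{alpha}
\alpha(N[C])\le3.
\end{equation}
Suppose that $Z\subseteq N[C]$ is stable and $|Z|=4$. Each $c_i$ lies in the arcs of at most two members of $Z$, and by (a) at most two members are hats. So the arcs have sizes $2,2,3,3$ and cover each $c_i$ twice. We may assume that the hats lie in $H_1$ and $H_3$. The other arcs are then $\{c_5,c_1,c_2\}$ and $\{c_3,c_4,c_5\}$. Now $c_2$ is the center of a claw whose leaves are $c_3$ and two members of $Z$. This proves (\ref{alpha}).

Let $U_i$ be the set of vertices of $H_i$ with a neighbor in $M(C)$. By (\ref{alpha}), $M(C)\ne\emptyset$, so some $U_i$ is nonempty.

Suppose first that $H_{i-1}=H_{i+1}=\emptyset$ whenever $U_i\ne\emptyset$. Then at most two of the $U_i$ are nonempty. Put $J=N[C]\sm\bigcup_iU_i$, so that $N(J)=\bigcup_iU_i$. By (b), each $h\in U_i$ has neighborhood $A_i\cap J$ in $J$. This is a clique since $h$ has a neighbor in $M(C)$, and $\alpha(J\sm A_i)\le2$ by (\ref{alpha}). So (S1) holds. If there are two ends, say $A_1\cap J$ and $A_3\cap J$, their union contains the nonadjacent vertices $c_1,c_4$. Also $H_2=H_4=H_5=\emptyset$, so the arc of a vertex of $J\sm(A_1\cup A_3)$ is one of
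\[
\{c_4,c_5,c_1\},\quad\{c_2,c_3,c_4,c_5\},\quad\{c_5,c_1,c_2,c_3\},\quad V(C).
\]
Any two such vertices have a common neighbor in $\{c_1,\dots,c_4\}$. They are therefore adjacent, or else a vertex of $U_1\cup U_3$ would complete a claw. So (S2) holds.

We may now assume that $H_3$, $H_4$ and $U_3\cup U_4$ are nonempty. By (a) and (b), all vertices of $H_2\cup\dots\cup H_5$ have the same neighborhood $L$ in $M(C)$, and $L$ is a nonempty clique. Take $u_3\in H_3$ and $u_4\in H_4$. The cycle $C'=c_3u_3u_4c_5o$ and the center $c_4$ form another induced $W_5$, and $I\cup L\subseteq N[C']$. Applying (\ref{alpha}) to $C'$ gives $\alpha(I)\le2$.

Suppose that every hat has neighborhood $L$ in $M(C)$. Then $\alpha(N[C]\cup L)\le3$, so some vertex of $L$ has a neighbor in $M(C)\sm L$. By claw-freeness the hats form a clique. So $N[C]$ is a strip with this clique as its only end.

In the remaining case $H_2=H_5=\emptyset$, since otherwise the vertices of $H_1$ would also have neighborhood $L$ in $M(C)$. Let $D$ be the set of vertices of $H_1$ with a neighbor in $H_3\cup H_4$. They have neighborhood $L$ in $M(C)$, so $D\ne H_1$. A vertex $h\in H_1$ adjacent to exactly one of $u\in H_3$ and $u'\in H_4$ would give a claw $(u;h,c_3,u')$ or $(u';h,c_5,u)$. So $D$ is complete to $H_3\cup H_4$. Put
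\[
A=(A_1\cap I)\cup D,\quad B=H_3\cup H_4\cup D,\quad J=I\cup B,\quad A'=H_1\sm D,\quad B'=L.
\]
Then $N(J)=A'\cup B'$, and (S1) holds for $B'$.

Let $h\in A'$ and $x\in N_I(h)$. Since $h\in M(C')$, applying (a) to $C'$ shows that $x$ is a hat of $C'$ and that $x\notin N[c_4]$. So the arc of $x$ on $C$ is $\{c_5,c_1,c_2\}$ or $\{c_1,c_2,c_3\}$, and $x\in A_1$. Hence $N_J(h)=A$, and $\alpha(J\sm A)\le2$ by (\ref{alpha}). By (b), $x$ is nonadjacent to $u_3$ and $u_4$, and so $x\sim o$. Thus $A_1\cap I$ lies in the clique $N(o)\sm N[c_4]$, and $A$ is a clique by (b). This proves (S1).

Finally, $A\cup B$ contains the nonadjacent vertices $c_1,u_3$. Let $W=J\sm(A\cup B)$. By (b), $D$ is anticomplete to $W$. For every other vertex of $A\cup B$, its neighbors in $W$ form a clique by claw-freeness, and its nonneighbors in $W$ form a clique by (S1). By Lemma~\ref{pair}, all anticomponents of $W$ have size at most two. So $W$ is complete multipartite, and (S2) holds.
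\end{proof}

Fix a strip $J$, and put $D=A\cap B$ and $W=J\sm(A\cup B)$. By claw-freeness and (S1), each end is a slack clique of $G[J]$. A \emph{local set} is a transversal of $G[J]$ that is an $\cM$-set.

\begin{lemma}\label{local}
The following statements hold, also with the roles of two ends exchanged.
\begin{itemize}
\item[\rm(i)] Some local set meets every end.
\item[\rm(ii)] If there is one end, some local set misses $A$. If there are two, some local set meets $A$ and misses $B$.
\item[\rm(iii)] Suppose that there are two ends. If $A\cup B$ contains no tight clique, then $W$ is a local set. Otherwise, some local set consists of a vertex $x\in A\sm B$ and a subset of $W\sm N(x)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) If there is a vertex $d\in D$, take $\{d\}\cup M_J(d)$. So let $D=\emptyset$. If $\alpha(J)\le2$, take $\{a\}\cup M_J(a)$, where $a\in A$ is chosen with a nonneighbor in $B$ if $B\ne\emptyset$. Otherwise some vertex of $A$ lies in a triad of $J$, and hence in an extremal set $X$ of $G[J]$. Then $M_J(X)$ misses $A$. By (S1), $X\subseteq A$, and $M_J(X)$ meets $B$ if $B\ne\emptyset$.

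A vertex mixed on an anticomponent $P$ of $M_J(X)$ lies in $N_J(X)$ or $B'$. Its neighbors and nonneighbors in $P$ form two cliques. In the first case this follows from claw-freeness and extremality, and in the second from (S1). So $|P|\le2$ by Lemma~\ref{pair}. By Lemma~\ref{extremal}, $X\cup M_J(X)$ is the required local set.

(ii) Let $K=A$ if there is one end, and $K=B$ otherwise. Put $H=J\sm K$, and apply Lemma~\ref{simplicial} to $K$ in $G[J]$. Call $x\in H$ \emph{safe} if $N(x)$ contains none of the sets $B_j$. For safe $x$, the set $F_x=\{x\}\cup M_H(x)$ is local. Indeed, $M_H(x)$ is a clique by (S1). A tight clique $R\subseteq J$ missing $F_x$ has $R\cap H\subseteq N(x)$. So it contains no $B_j$, hence misses $K$, and hence is not maximal, which is impossible.

We claim that each $B_i$ contains a safe vertex. The vertices $x\in B_i$ with $B_j\subseteq N(x)$ form a clique together with $B_j$. So their total weight is at most $1-w(B_j)=w(T_j)$, and there are none if $j=i$. The claim follows from
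\[
\sum_{j\ne i}w(T_j)\le w(K)-w(T_i)<1-w(T_i)=w(B_i).
\]
If there are no sets $B_j$, then all vertices of $H$ are safe. So a safe vertex $x$ exists, and $F_x$ misses $K$. We are done unless there are two ends and $F_x$ misses $A$. In that case, any $a\in A\sm B$ is adjacent to $x$, and is anticomplete to $M_H(x)$ because $N_W(a)$ is a clique. So $F_x\cup\{a\}$ is local.

(iii) The first assertion is clear. A tight clique in $A\cup B$ meets $B$, so some $B_j$ lies in $A\sm B$. Take $F_x$ for a safe $x\in B_j$.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{main}}: We form a weighted graph $G'$ from $G-J$. Add a vertex $a$ of weight $w(A\sm B)$ complete to $A'$. If there are two ends, add a vertex $b$ of weight $w(B\sm A)$ complete to $B'$. If $A\cup B$ contains a tight clique, then there are two ends and $w(A\cup B)>1$ by (S2). In this case, join $a$ to $b$, lower the weight of $a$ to $1-w(B)$, and add a vertex $a'$ of weight $w(A\cup B)-1$ complete to $A'\cup\{a\}$. Finally, if $D\ne\emptyset$, add a vertex $d$ of weight $w(D)$ complete to $A'\cup B'$ and to the other new vertices.

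The new vertices complete to $A'$, to $B'$, and to both have total weights $w(A)$, $w(B)$ and $w(D)$. If $a\sim b$, the only maximal clique containing both consists of $a$, $b$ and $d$ (if present), and it is tight. So we have a weighting of $G'$. For $x\in A'$, the set $N_G(x)\sm(J\cup A')$ is a clique, since it is anticomplete to the nonempty set $A\sm B$. The same holds for $B'$. Hence all new or altered neighborhoods are unions of two cliques, and $G'$ is claw-free.

As $|J|\ge6$, the graph $G'$ is smaller than $G$. So it has a transversal $F'$ that is an $\cM$-set. Let $F_0$ be the part of $F'$ in $G-J$. Then $F_0$ meets all tight cliques of $G-J$. A tight clique of $G$ meeting both $J$ and its complement is $A\cup A'$, or $B\cup B'$, or $D\cup R$ with $R\subseteq A'\cup B'$.

If $d\in F'$, take $x\in D$. Then $G[F_0\cup\{x\}]\cong G'[F_0\cup\{d\}]$, and $M_J(x)\subseteq W$. So $F_0\cup\{x\}\cup M_J(x)$ is an $\cM$-set and a transversal of $G$, a contradiction.

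Hence $d\notin F'$, and $F_0$ meets every tight clique of the form $D\cup R$. If $F_0$ misses $A'\cup B'$, take a local set $F_1$ from Lemma~\ref{local}(i). If $F_0$ meets exactly one of $A'$ and $B'$, use (ii) to choose $F_1$ missing the corresponding end and meeting the other end, if there is one. If $F_0$ meets both and $A\cup B$ contains no tight clique, take $F_1=W$. In these three cases $F_1$ is anticomplete to $F_0$.

In the remaining case, $F_0$ meets $A'$ and $B'$, and $a\sim b$. So $F'$ contains $a$ or $b$. If $a\in F'$, take $F_1$ and $x\in A\sm B$ from (iii). Then $G[F_0\cup\{x\}]\cong G'[F_0\cup\{a\}]$, and $F_1\sm\{x\}$ is anticomplete to $F_0\cup\{x\}$. If $b\in F'$, do the same with the ends exchanged.

In every case $F_0\cup F_1$ is an $\cM$-set and a transversal of $G$. This contradiction proves (\ref{goal}) and Theorem~\ref{main}.\qed

\section{Proof of Theorem~\ref{optimal}}\label{sec5}

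A hypergraph is \emph{linear} if any two edges share at most one point. A \emph{triangle} consists of three edges that pairwise intersect but have no common point. Our examples come from the following lemma. Its proof uses the classical fact that an elliptic quadric has no three collinear points, and an absorbing argument in the spirit of \cite{RRS}.

\begin{lemma}\label{hyper}
For every odd prime $p$ and positive integer $\Delta$, there is a linear $p$-uniform hypergraph with no triangle, on a set $V$ of more than $p$ points, with the following property. For every $U\subseteq V$ with $|U|=p$, and every set $\mathcal B$ of edges with maximum degree at most $\Delta$, the set $V\sm U$ can be partitioned into edges outside $\mathcal B$.
\end{lemma}
\begin{proof}
Let $q=p^3$, and let $n$ be a large power of $q$. Implicit constants depend only on $p$ and $\Delta$. Let $\nu(x)=x^{n+1}$ be the norm from $\FF_{n^2}$ to $\FF_n$, and put
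\[
V=\FF_{n^2}\times\FF_n\times\FF_q,\qquad D=\{(x,\nu(x),1):x\in\FF_{n^2}\}.
\]
We regard $V$ as a vector space over $\FF_q$. The last coordinate of a vector is its \emph{level}, and the $n^2$ vectors of $D$ are \emph{directions}. For $a,b\in\FF_q$ we have
\begin{equation}\label{norm}
(a+b)\bigl(a\nu(x)+b\nu(x')\bigr)=\nu(ax+bx')+ab\,\nu(x-x').
\end{equation}
If $d,d'$ are distinct directions and $ad+bd'$ is a multiple of a direction, then (\ref{norm}) gives $ab=0$. So any three distinct directions are linearly independent.

Let $a,b\ne0$ and $v=(u,s,a+b)$. Call $v$ \emph{regular} if $(a+b)s\ne\nu(u)$. Only $O(n^2)$ vectors are not regular. A regular $v$ has at least $n$ representations $v=ad+bd'$ with distinct directions $d=(x,\nu(x),1)$ and $d'=(x',\nu(x'),1)$. Indeed, if $a+b\ne0$, then (\ref{norm}) prescribes a nonzero value of $\nu(x-x')$, and each of the $n+1$ choices of $x-x'$ gives one representation. If $a+b=0$, then $u\ne0$ and $x=x'+u/a$. The remaining condition is a nontrivial affine equation over $\FF_n$ for $x'$, which has $n$ solutions.

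A \emph{type} is a pair $(\lambda,\mu)\in\FF_q^2$ with $\lambda-\mu\notin\FF_p$. Give the directions independent uniformly random types. In a representation of $v$, each of $d,d'$ determines the other. So at least $n/3$ representations use pairwise disjoint pairs of directions. By Chernoff's inequality and a union bound, we can fix the types so that the following holds for a constant $c>0$. For all $a,b\ne0$, every regular $v$ of level $a+b$, and all types $\tau,\tau'$, at least $cn$ representations have $d$ of type $\tau$ and $d'$ of type $\tau'$.

For $d\in D$, a coset of $\FF_qd$ is a \emph{long line} and a coset of $\FF_pd$ is a \emph{short line}. Let $\ell$ be a long line whose direction has type $(\lambda,\mu)$. Its \emph{tail} and \emph{head} are its points of levels $\lambda$ and $\mu$. Choose $p$ short lines in $\ell$, its \emph{rows}, so that one contains the tail and none contains the head. Partition their union into $p$ sets, each meeting every row once, and then replace the tail by the head. The resulting sets are the \emph{columns} of $\ell$. The edges of our hypergraph are all short lines and all columns.

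Two long lines share at most one point. By the independence of directions, a triangle would lie within one long line. Within a long line, the short lines are disjoint, the columns are disjoint, and a column meets a short line at most once. So the hypergraph is linear and has no triangle.

Fix $U$ and $\mathcal B$. Call the $O(n^3)$ edges of $\mathcal B$ \emph{bad} and the other edges \emph{good}. A long line is \emph{spoiled} if it contains a bad edge. A direction is \emph{light} if at most $n^{3/2}$ bad short lines have that direction. A point is \emph{clean} if it lies on at most $n^{3/2}$ spoiled lines. All but $O(n^{3/2})$ directions are light, and all but $O(n^{3/2})$ points are clean.

\begin{claim}\label{transport}
Let $x,x'$ be distinct clean points of a set $\Phi$ of size $O(1)$. There is a set $\Sigma$ of size at most $4q$, with $\Sigma\cap\Phi=\{x,x'\}$, such that $\Sigma\sm\{x\}$ has a partition into good edges and $\Sigma\sm\{x'\}$ has a partition into short lines with light directions.
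\end{claim}
\begin{proof}
A \emph{link} from $x$ to $y$ is a pair of distinct long lines $\ell,\ell'$ such that $x$ is the tail of $\ell$, the head of $\ell$ is the tail of $\ell'$, and $y$ is the head of $\ell'$. It is \emph{usable} if both lines are unspoiled and have light directions.

If $x$ and $y$ have levels $\lambda$ and $\lambda'$, fix $\mu$ such that $(\lambda,\mu)$ and $(\mu,\lambda')$ are types. If $y-x$ is regular, the representations $y-x=(\mu-\lambda)d+(\lambda'-\mu)d'$ with these types give at least $cn$ links from $x$ to $y$. Their first lines are distinct, as are their second lines. So any point other than $x$ and $y$ lies on at most two of them.

A link starting at $x$ is determined by its two directions, and also by its second line. Since $x$ is clean, only $O(n^{7/2})$ links starting at $x$ are not usable. Hence, for all but $O(n^{5/2})$ points $y$, at least $cn/2$ of the above links from $x$ to $y$ are usable. The same holds for links from $y$ to $x'$. Choose $y\notin\Phi$ with both properties. Then choose a usable link from $x$ to $y$ meeting $\Phi$ only in $x$, and a usable link from $y$ to $x'$ meeting $\Phi$ only in $x'$ and the first link only in $y$. Let $\Sigma$ be the union of the rows and columns of these four lines. The columns partition $\Sigma\sm\{x\}$, and the rows partition $\Sigma\sm\{x'\}$.
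\end{proof}

For each $u\in U$, choose a short line $\ell_u$ through $u$ with a light direction, so that its other points are clean and these $p$ lines are disjoint. Choose $p-1$ further good short lines consisting of clean points, disjoint from each other and from all $\ell_u$. The bounds above allow both choices to be made greedily. Pair the $p(p-1)$ points $x$ of the latter lines with the $p(p-1)$ points $x'$ of $\bigcup_u\ell_u\sm U$. Apply Claim~\ref{transport} to each pair in turn, with $\Phi$ the set of all points chosen so far.

Let $\Omega$ be the union of $U$ and the resulting sets $\Sigma$. Then $|\Omega|=O(1)$. The $p-1$ good short lines and the partitions of the sets $\Sigma\sm\{x\}$ partition $\Omega\sm U$ into good edges. The lines $\ell_u$ and the partitions of the sets $\Sigma\sm\{x'\}$ form a partition $\mathcal L$ of $\Omega$ into short lines with light directions.

It remains to partition $V\sm\Omega$ into good edges. Choose $d_1,d_2\in D$ independently and uniformly, and put $K=\FF_pd_1+\FF_pd_2$. Each nontrivial combination of $d_1,d_2$ takes any given value with probability at most $n^{-2}$. So with probability $1-o(1)$, we have $d_1\ne d_2$, the points of $\Omega$ lie in distinct cosets of $K$, and $\ell+v$ is good for all $\ell\in\mathcal L$ and $v\in K\sm\{0\}$. Moreover, the expected number of points lying on bad short lines in both directions $d_1$ and $d_2$ is at most $qn^3(\Delta/n^2)^2=o(1)$. Fix $d_1,d_2$ with all these properties and with no such point.

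The lines $\ell+v$ partition $(\Omega+K)\sm\Omega$. In each coset of $K$ missing $\Omega$, every short line with direction $d_1$ meets every short line with direction $d_2$. So one of these two parallel classes consists of good edges, and it partitions the coset. This completes the proof of Lemma~\ref{hyper}.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{optimal}}: Theorem~\ref{main} shows that (iii) implies (i), and (i) clearly implies (ii). Assume (ii). Fix an odd prime $p$ and a positive integer $t$. Take the hypergraph of Lemma~\ref{hyper} with $\Delta=p^2t+p+t$, and fix a point $v_0$. Let $G$ be the graph whose vertices are the edges avoiding $v_0$, two of them being adjacent when they are disjoint.

If two edges meet in a point, then every edge meeting both contains that point. So $G$ has no induced subgraph consisting of an edge and two isolated vertices, and in particular $G$ is fork-free. By Lemma~\ref{hyper}, $p$ divides $|V|$ and $\omega(G)=|V|/p-1$.

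Let $F$ meet all maximum cliques of $G$. We claim that at least $p$ points lie in more than $\Delta$ members of $F$. Otherwise, choose a $p$-set $U$ containing $v_0$ and all such points, and let $\mathcal B$ consist of the members of $F$ that avoid $U$. Lemma~\ref{hyper} then gives a maximum clique disjoint from $F$, a contradiction.

Let $x_1,\dots,x_p$ be such points. For $i=1,\dots,p$ in turn, choose $t$ members of $F$ through $x_i$ that avoid the other $x_j$ and all members chosen for earlier points. This is possible because, by linearity, each of the at most $p+p^2t$ forbidden points excludes at most one member. The chosen members induce in $G$ the complete $p$-partite graph $K_{t,\dots,t}$.

Apply (ii) to the disjoint union of $t$ copies of $G$. It follows that $\cA$ contains the disjoint union of $t$ copies of $K_{t,\dots,t}$. Every member of $\cM$ is an induced subgraph of such a graph for large $p$ and $t$. Hence $\cM\subseteq\cA$.\qed

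\end{document}
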